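# A short proof of the Muller–Schupp theorem for Cayley graphs of special monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nyberg-Brodda proved that the Cayley graph of a finitely presented special monoid is context-free if and only if its group of units is virtually free. We give a short proof that assumes no structure theory of special monoids. By following one letter through a derivation, we show that right multiplication changes only a bounded suffix of a natural normal form. Context-freeness then follows from the definition.

## 1. Introduction

Throughout, $M=\mathrm{Mon}\langle A\mid r=1\ (r\in R)\rangle$ with $A$ and $R$ finite, and $G$ is the group of units of $M$. Let $S$ be any finite generating set of $M$. The right Cayley graph $\Gamma$ has vertex set $M$ and an edge $m\xrightarrow{c}mc$ for all $m\in M$ and $c\in S$. Connectedness and the distance $d$ refer to the underlying undirected graph.

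A *cone of level* $n\ge0$ is a connected component of the subgraph induced on $\{m:d(1,m)\ge n\}$. Its *frontier* consists of its vertices at distance exactly $n$ from $1$. An *isomorphism of cones* is an isomorphism of labelled directed graphs that takes frontier onto frontier. Following Muller and Schupp [11], $\Gamma$ is *context-free* if it has bounded degree and finitely many isomorphism classes of cones.

**Theorem.** *The graph $\Gamma$ is context-free if and only if $G$ is virtually free.*

**Previous work.** For groups, this is due to Muller and Schupp [10, 11], together with Dunwoody [5]. For special monoids, with $S=A$, it is the main theorem of Nyberg-Brodda [12, Theorem 6.4], and his is the only earlier proof I know. The companion paper [13] characterises when the word problem of $M$ is a context-free language, which is a different statement.

The proof in [12] builds a graph from the units, forms a tree of copies of it, and determinises that tree. A long "bounded folding" argument shows that the result is context-free. The result is identified with the Schützenberger graph of $1$, and $\Gamma$ is then assembled using structure theorems of Gray and Steinberg [6]. The proof also uses Zhang's rewriting theory [15], a tree-width theorem of Kuske and Lohrey [8], and theorems on automorphism groups of context-free graphs and of Schützenberger graphs.

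**What is new.** The contribution is the proof, which needs none of the constructions or theorems in the preceding paragraph. Its main step is Proposition 3: if $G$ is virtually free, then $M$ has a normal form that is defined by finitely many forbidden factors and on which each generator acts by rewriting a bounded suffix. This treats all of $\Gamma$ at once, for every finite generating set, with no condition on the relators.

**What is assumed.** We use two textbook facts: a finite-index subgroup of a finitely generated group is finitely generated, and context-free languages are closed under inverse homomorphisms. The "only if" direction also uses, as [12] does, the theorem for groups:

> **Muller–Schupp theorem** [10, 5]. A finitely generated group is virtually free if the words representing $1$, over some finite monoid generating set, form a context-free language.

Everything else is proved in Sections 2–5. Section 6 is not part of the proof. It recovers two further characterisations from [12].

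## 2. Invertible factors

We write $=$ for equality of words, $=_M$ for equality in $M$, and $\varepsilon$ for the empty word. A word is *invertible* if it represents a unit. We start from an observation that goes back to Adian [1]:

$$\text{if $xy$ and $yz$ are invertible, then so are $x$, $y$ and $z$.}\tag{1}$$

Indeed, $y$ has both a left and a right inverse, and the claims for $x$ and $z$ follow. Consequently, the union of two overlapping or adjacent invertible factors of a word is invertible.

Call an occurrence of a letter in $w\in A^*$ *exposed* if it lies in no invertible factor of $w$. Write
$$w=u_0a_1u_1\cdots a_nu_n,$$
where $a_1,\dots,a_n$ are the exposed letters. The possibly empty words $u_i$ are the *blocks* of $w$. Every invertible factor lies in a block, and by (1) every block is invertible. In particular, $u_0$ is the longest invertible prefix of $w$.

The first lemma is due to Otto and Zhang [14]. We include a direct proof.

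**Lemma 1.** *Words that are equal in $M$ have the same sequence of exposed letters, and their corresponding blocks are equal in $M$.*

*Proof.* It suffices to compare $xy$ and $xry$ for $r\in R$. No letter of the inserted $r$ is exposed. An invertible factor of $xy$ stays invertible if $r$ is inserted into it. Conversely, $r$ lies within one block of $xry$, so all blocks of $xry$ stay invertible when $r$ is deleted. Hence the same letters are exposed in the two words, and the blocks agree except for the insertion of $r$ into one of them. ∎

A nonempty invertible word is *minimal* if it has no proper nonempty invertible prefix. Equivalently, it is not a product of two nonempty invertible words. Every invertible word is a product of minimal ones.

The next lemma is the key to the proof. It controls the value of a minimal word just before its last letter is read.

**Lemma 2.** *If $va$ is minimal, where $a\in A$, then $v=_Mv'$ for some factor $v'$ of a relator.*

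*Proof.* Let $u$ represent the inverse of $va$. Then $vau$ can be obtained from $\varepsilon$ by inserting and deleting relators. Follow the displayed letter $a$ back to the insertion that created it:
$$xy\ \longrightarrow\ x\,(paq)\,y,\qquad paq\in R,\quad xy=_M1.$$
This letter survives all later steps, so each of them takes place entirely to its left or entirely to its right. Therefore
$$v=_Mxp\qquad\text{and}\qquad u=_Mqy.$$
The words $paq$ and $qy$ are invertible, so $y$ is invertible by (1). Since $xy=_M1$, so is $x$.

Write $p=p_0v'$, where $p_0$ is the first block of $p$. The first block of $xp$ is then $xp_0$, while the first block of $v$ is empty by minimality. Lemma 1 gives $xp_0=_M1$. Thus $v=_Mxp_0v'=_Mv'$. ∎

In particular, the minimal words represent a finite set $P\subseteq G$, which generates $G$ as a monoid. This recovers Makanin's result [9] that $G$ is finitely generated; see also [15].

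## 3. A normal form

In Sections 3 and 4, assume that $G$ is virtually free. Choose a free subgroup of finite index. Since $G$ is finitely generated, this subgroup has a finite basis $X$. Let $T$ be a set of representatives for its right cosets other than itself, and put $Y=X\cup X^{-1}\cup T$.

Add each $y\in Y$ to $A$ as a new letter, with the new relator $yw_y$, where $w_y$ is an old word representing $y^{-1}$. As $w_y$ is invertible, this relator merely defines $y$. We again have a finite special presentation of $M$, so Section 2 applies to it. The graph $\Gamma$ is defined using $S$ and does not change.

We use the standard normal form for $G$, as in [10]:
$$W=\{ft:\ f\text{ is freely reduced over }X\cup X^{-1},\ \ t\in T\cup\{\varepsilon\}\}.$$
Each unit has exactly one representative in $W$. The set $W$ is closed under taking factors, and a word over $Y$ lies in $W$ if all its factors of length two do.

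Call $w\in A^*$ *normal* if all its invertible factors lie in $W$, or equivalently if all its blocks do. Factors of normal words are normal.

For any word $w$, let $\overline w$ be obtained by replacing each block with its representative in $W$. By Lemma 1, $\overline w$ depends only on the element that $w$ represents, and it has as many exposed letters as $w$. No letter of a substituted word is exposed, so the substituted words are exactly the blocks of $\overline w$. Thus $\overline w$ is normal. Since $\overline w=w$ for normal $w$, each element of $M$ has exactly one normal representative. We identify the vertices of $\Gamma$ with the normal words.

**Proposition 3.** *There is $k\ge1$ with the following properties.*

**(N1)** *A word is normal if and only if all its factors of length at most $k$ are normal.*

**(N2)** *Every edge of $\Gamma$ has the form $ps\xrightarrow{c}ps'$, where $|s|,|s'|\le k$ and $sc=_Ms'$.*

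*Proof.* If $va$ is minimal and $v$ is normal, then by Lemma 2, $v$ is the normal form of a factor of a relator. There are finitely many such $v$. So there is $\ell\ge2$ such that
$$va\text{ minimal and }v\text{ normal}\quad\Longrightarrow\quad|va|\le\ell.\tag{2}$$

**(N1).** Suppose $w$ is not normal, and take a shortest invertible factor $z$ of $w$ with $z\notin W$. Then $z$ is not normal, but all its proper factors are. If $z$ is minimal, then $|z|\le\ell$ by (2). Otherwise $z$ is a product of two shorter invertible words, both in $W$. Then $z$ is a word over $Y$, so $|z|=2$. Hence (N1) holds for every $k\ge\ell$.

**(N2).** First multiply a normal word $w$ by a letter $a\in A$. If $wa$ has no nonempty invertible suffix, it is normal, and we take $s=\varepsilon$ and $s'=a$.

Otherwise write $wa=q\,uva$, where $uva$ is the last block, $u$ is invertible and $va$ is minimal. The other blocks and $u$ are invertible factors of $w$, so they lie in $W$. Write $u=ft$ as in the definition of $W$.

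The word $v$ is normal, so by (2) the invertible word $tva$ ranges over a finite set. Its representative $f't'\in W$ therefore has bounded length. Freely reduce $ff'$: write $f=f_1f_2$ and $f'=f_2^{-1}f_3$ with $f_1f_3$ reduced. Then
$$w=(qf_1)(f_2tv),\qquad \overline{wa}=(qf_1)(f_3t'),\qquad (f_2tv)\,a=_Mf_3t'.$$
Since $|f_2|,|f_3|\le|f'|$, the suffixes $s=f_2tv$ and $s'=f_3t'$ have length at most a constant $k_0\ge1$ independent of $w$ and $a$.

Finally, write each $c\in S$ as a product of at most $j$ letters of $A$. Performing the corresponding replacements in succession replaces a suffix $s$ by a suffix $s'$, where $|s|,|s'|\le jk_0$ and $sc=_Ms'$. Take $k=\max(\ell,jk_0)$. ∎

## 4. Virtually free units give a context-free graph

Proposition 3 says that $\Gamma$ is essentially the configuration graph of a pushdown automaton, and such graphs are context-free [11]. We give a direct argument instead. It adapts the standard one (see [11] and Caucal [3]), and is short here because left multiplication in $M$ maps paths to paths and so does not increase distances.

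By (N2), $\Gamma$ has bounded degree. For a set $B$ of vertices, let $\partial B$ be the set of vertices of $B$ that have a neighbour outside $B$.

There is only one cone of level $0$. Let $C$ be a cone of level $n\ge1$; its frontier is $\partial C$. Choose a shortest word $z$ in $C$, and write
$$z=pz_0,\qquad |z_0|=\min(|z|,2k).$$

**Step 1.** *All words in $C$ begin with $p$. Deleting $p$ is an isomorphism from $C$ onto an induced subgraph $C'$ of $\Gamma$, and it takes $\partial C$ onto $\partial C'$.*

This is trivial if $p=\varepsilon$. Otherwise $|z_0|=2k$; let $e$ be the prefix of $z_0$ of length $k$. For any word $x$, each factor of $pex$ of length at most $k$ lies in the normal word $pe$ or in $ex$. So by (N1),
$$pex\text{ is a vertex}\iff ex\text{ is a vertex}.$$

Suppose that these are vertices and that $|x|\ge k$. By (N2):

- the $c$-edge leaving $pex$ ends at the vertex $pex'$ with $xc=_Mx'$;
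- the $c$-edges entering $pex$ start exactly at the vertices $pex'$ with $x'c=_Mx$.

The same description holds with $e$ in place of $pe$. So deleting $p$ matches the edges at $pex$ bijectively with the edges at $ex$.

Since $C$ is connected and contains no word shorter than $z$, the description also shows that every word in $C$ has the form $pex$ with $|x|\ge k$. This proves Step 1.

**Step 2.** *The words in $\partial C'$ have length bounded independently of $C$.*

Let $D$ be the largest distance between two normal words of length at most $2k$. Take $w\in\partial C$ and a geodesic from $1$ to $w$. Let $y=py_0$ be the first vertex on it that begins with $p$. Then $|y_0|\le k$, by (N2) if $p\ne\varepsilon$ and trivially otherwise. Since $d(1,w)=n\le d(1,z)$,
$$d(y,w)=d(1,w)-d(1,y)\le d(1,z)-d(1,y)\le d(y,z)\le d(y_0,z_0)\le D.$$
Each edge changes word length by at most $k$, so $|w|-|p|\le k(D+1)$.

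**Step 3.** *There are only finitely many possibilities for $C'$.*

Let $E$ be the finite set of edges incident with a word of length at most $k(D+1)$. By Step 2, every edge between $C'$ and its complement lies in $E$. As $C'$ is connected, it is a component of the graph obtained from $\Gamma$ by deleting some subset of $E$. There are finitely many such subsets, and each leaves finitely many components because $\Gamma$ is connected.

By Step 1, $C'$ determines the isomorphism class of the cone $C$. Hence $\Gamma$ is context-free. ∎

## 5. The converse

Suppose that $\Gamma$ is context-free. We first show that $L=\{w\in S^*:w=_M1\}$ is a context-free language, using the standard first-return grammar (compare [11, 4]).

For a cone $C$ with frontier vertices $x,y$, let $[C,x,y]$ be the class of the triple $(C,x,y)$ under isomorphism of cones. Frontiers are finite, so there are finitely many classes. Take them as nonterminals, with all productions of the forms
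$$
\begin{aligned}
[C,x,x]&\to\varepsilon,\\
[C,x,y]&\to c\,[C,x',y] &&\text{if } x\xrightarrow{c}x',\\
[C,x,y]&\to c\,[C_1,x_1,y_1]\,c'\,[C,x',y] &&\text{if } x\xrightarrow{c}x_1\text{ and } y_1\xrightarrow{c'}x'.
\end{aligned}
$$
Here $x'$ is in the frontier of $C$, and $C_1\subseteq C$ is a cone of the next level with frontier vertices $x_1,y_1$. The right-hand sides have length at most four, so the grammar is finite.

We claim that $[C,x,y]$ derives exactly the labels of directed walks from $x$ to $y$ inside $C$. This set of labels depends only on the class of the triple, and each production describes a concatenation of walks. So every derived word is such a label. Conversely, cut a nonempty walk at its first return to the frontier of $C$. The first part is either a single edge, or an edge into a cone $C_1$ of the next level, followed by a walk in $C_1$ and an edge back. The claim follows by induction on length.

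Since $\Gamma$ is itself a cone with frontier $\{1\}$, the nonterminal $[\Gamma,1,1]$ derives $L$.

By Section 2, $G$ has a finite monoid generating set $P$. Let $h:P^*\to S^*$ be a homomorphism sending each element of $P$ to a word representing it. The words over $P$ that represent $1$ form the language $h^{-1}(L)$, which is context-free. By the Muller–Schupp theorem for groups, $G$ is virtually free. This completes the proof of the Theorem. ∎

## 6. Two further characterisations

The following results of [12] can also be obtained without the constructions of that paper. Here we quote three more published facts.

- Context-free graphs have decidable monadic second-order (MSO) theory [11].
- A finitely generated group whose Cayley graph has decidable MSO theory is virtually free [8].
- A finitely generated group quasi-isometric to a tree is virtually free [7, 2].

**Corollary.** *The following are equivalent:*

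(a) *$G$ is virtually free;*

(b) *$\Gamma$ is quasi-isometric to a tree;*

(c) *$\Gamma$ has decidable MSO theory.*

*Proof.* Assume (a). Then $\Gamma$ is context-free, which gives (c). Join each cone of level $n+1$ to the cone of level $n$ containing it; this defines a tree. Send each vertex of $\Gamma$ to the cone in whose frontier it lies. This map is onto, sends edges to edges or vertices, and covers every edge of the tree. Its fibres have bounded diameter, as there are finitely many classes of cones. So it is a quasi-isometry, which gives (b).

Assume (b). Let $\rho(m)\in G$ be the value of the first block of any word for $m$. This is well defined by Lemma 1, and $\rho$ is the identity on $G$. Appending a letter to a word either leaves its first block unchanged or extends it by a minimal word. Since $P$ is finite, $\rho$ is Lipschitz from $\Gamma$ to $G$ with its word metric. The inclusion $G\to\Gamma$ is also Lipschitz, so it is a quasi-isometric embedding. Thus $G$ embeds quasi-isometrically in a tree. It is then quasi-isometric to the subtree formed by the geodesics joining images of adjacent elements, which gives (a).

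Assume (c). For every $m\in M$, the map $g\mapsto mg$ is injective on $G$, by Lemma 1 applied to last blocks. The relations $x\mapsto x\,h(g)$, for $g\in P$ and $h$ as in Section 5, are definable in $\Gamma$. The vertices reachable from any one vertex $m$ along these relations therefore form a copy of the Cayley graph of $G$, which is MSO-definable from $m$. Quantifying over $m$ reduces the MSO theory of that graph to the MSO theory of $\Gamma$, which gives (a). ∎
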